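\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand\PP{\mathbb P}
\renewcommand\O{\mathcal O}

\begin{document}

\title{Slope Stability and Adjoint Divisors on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panov and Ross proved that a divisor which slope destabilises a smooth surface is not nef, and that it has negative self-intersection if the Kodaira dimension is non-negative. We replace their two proofs by one short argument, which gives negative self-intersection on every smooth surface. We also simplify the proofs of their theorems that divisors suffice to test slope stability, and that an exceptional divisor of arithmetic genus at least two makes some polarisation unstable.
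\end{abstract}

\section{Introduction}

Ross and Thomas \cite{RT06,RT07} attach a slope to a polarised variety $(X,L)$ and to each of its subschemes. A subscheme whose slope is smaller than that of $X$ is said to destabilise. Its existence rules out K-semistability and hence, by work of Donaldson \cite{Don}, a K\"ahler metric of constant scalar curvature in $c_1(L)$.

For smooth surfaces the basic facts about destabilising subschemes are three theorems of Panov and Ross \cite{PR}. The first produces instability from an \emph{exceptional} divisor, meaning an effective divisor whose components have negative definite intersection matrix. The second says that only divisors matter.

\begin{thm}\label{thm:exceptional}
If a smooth projective surface carries an exceptional divisor $D$ with $p_a(D)\ge 2$, then it has a slope unstable polarisation.
\end{thm}

\begin{thm}\label{thm:reduction}
Every slope unstable smooth polarised surface has a destabilising divisor.
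\end{thm}

The third, which takes up most of \cite{PR}, states that an effective divisor $D$ does not destabilise in either of two situations: when $X$ has non-negative Kodaira dimension and $D^2\ge 0$, and when $D$ is nef. Our main purpose is to give a short proof of the following statement, which contains both.

\begin{thm}\label{thm:main}
Let $D$ be an effective divisor with $D^2\ge 0$ on a smooth projective surface $X$. Then there is no polarisation $L$ for which $D$ destabilises $(X,L)$.
\end{thm}

To our knowledge this is new when $X$ has negative Kodaira dimension and $D$ is not nef. The idea is as follows. After rescaling $L$ we may assume that $L-D$ is nef, and the slope inequality can then be written as
\[
(K_X+2L).M+L^2D^2\ge 0
\]
for an explicit combination $M$ of $L$ and $D$. The square of $M$ is a positive multiple of $D^2$, so the Hodge index theorem deals with the nef part of $K_X+2L$. Apart from two cases which can be computed directly, the rest of $K_X+2L$ is made of exceptional classes $E$ with $D.E\le L.E<\frac12$. As $D.E$ is an integer it is at most zero, and this gives $M.E>0$.

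The use of an adjoint divisor and of Mori's cone theorem, with ruled surfaces and $\PP^2$ as special cases, comes from \cite[Sec.~7]{PR}. There, and in \cite[Secs.~5--6]{PR}, the adjoint is formed with $D$. Forming it with $L$ and introducing $M$ removes the need for pseudo-destabilising divisors, for discarding components of $D$, and for the inductive estimates on exceptional divisors. For anticanonically polarised Fano manifolds, Fujita \cite[Prop.~4.5]{Fuj} also combines integrality with a comparison of the degrees of $D$ and $L$ on extremal curves.

The same adjoint construction proves Theorem \ref{thm:reduction}. It replaces the deformation argument, the regularity theorem of Cutkosky--Ein--Lazarsfeld and the Seshadri bound of Ross--Thomas used in \cite[Sec.~4]{PR}. For Theorem \ref{thm:exceptional} we keep the polarisation of \cite[Sec.~3]{PR} (see also the account in \cite[Sec.~5]{Primer} and the twisted version in \cite{Sto}), but an elementary maximality argument takes the place of the theorems of Artin and Laufer on rational and elliptic singularities.

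Section \ref{sec:slope} recalls the definitions, and Section \ref{sec:exceptional} proves Theorem \ref{thm:exceptional}. The adjoint construction is in Section \ref{sec:adjoint}. It is applied to Theorem \ref{thm:reduction} in Section \ref{sec:reduction} and to Theorem \ref{thm:main} in Section \ref{sec:main}. None of the three theorems is used to prove another, and no result of \cite{PR} is assumed.

\subsection*{Terminology}
Surfaces are smooth, projective and complex unless stated otherwise, and equalities of divisors are numerical. A \emph{polarisation} is an ample $\mathbb Q$-divisor. A divisor regarded as a subscheme is non-zero, effective and has integer coefficients, and its arithmetic genus satisfies $2p_a(D)-2=K_X.D+D^2$.

A \emph{blowdown} $\pi\colon X\to X'$ is a possibly empty sequence of contractions of $-1$ curves. Its \emph{exceptional classes} $E_i$ are the total transforms in $X$ of the contracted curves. They are effective divisors with $E_i^2=-1$, orthogonal to each other and to all pullbacks from $X'$. For any class $B$,
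\begin{equation}\label{eq:blowdown}
K_X=\pi^*K_{X'}+\sum E_i,\qquad B=\pi^*\pi_*B-\sum (B.E_i)E_i.
\end{equation}
We use the Hodge index theorem in the following form. If two real classes have non-negative square and positive degree against an ample class, then their intersection is non-negative, and it vanishes only if they are proportional and of square zero.

\section{Slope stability}\label{sec:slope}

We recall the definitions from \cite{RT06,RT07} for a polarised surface $(X,L)$. Let $Z$ be a non-empty proper closed subscheme and $\nu\colon\hat X\to X$ its (possibly singular) blowup, with exceptional divisor $E$. The Seshadri constant $\varepsilon(Z,L)$ is the supremum of those $x$ for which $\nu^*L-xE$ is ample. Define polynomials $a_i(x)$ by
\[
\chi\bigl(\hat X,k(\nu^*L-xE)\bigr)=a_0(x)k^2+a_1(x)k+O(1)
\]
for rational $x$ and sufficiently divisible $k$. Put $\tilde a_0(x)=\frac12L^2-a_0(x)$ and $\tilde a_1(x)=-\frac12K_X.L-a_1(x)$. The slopes of $X$ and $Z$ are
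\[
\mu(X,L)=-\frac{K_X.L}{L^2},\qquad
\mu_c(\O_Z,L)=\frac{\int_0^c\bigl(\tilde a_1(x)+\frac12\tilde a_0'(x)\bigr)\,dx}{\int_0^c\tilde a_0(x)\,dx},
\]
where $0<c\le\varepsilon(Z,L)$. The last denominator is positive in this range.

\begin{defn}
The subscheme $Z$ \emph{destabilises} $(X,L)$ if $\mu_c(\O_Z,L)<\mu(X,L)$ for some $0<c\le\varepsilon(Z,L)$. When such a $Z$ exists, $(X,L)$ is \emph{slope unstable}.
\end{defn}

By continuity $c$ may be taken rational. Replacing $L$ by $L/c$ and $c$ by $1$ multiplies both slopes by $c$. So after rescaling $L$, a destabilising subscheme satisfies
\begin{equation}\label{eq:normalised}
\nu^*L-E\text{ is nef}\quad\text{and}\quad\mu_1(\O_Z,L)<\mu(X,L).
\end{equation}
Conversely \eqref{eq:normalised} implies that $\varepsilon(Z,L)\ge1$ and that $Z$ destabilises.

For a divisor $D$, Riemann--Roch gives $\tilde a_0(x)=xL.D-\frac12x^2D^2$ and $\tilde a_1(x)=-\frac12xK_X.D$, so
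\begin{equation}\label{eq:slope}
\mu_c(\O_D,L)=\frac{3\bigl(2L.D-c(K_X.D+D^2)\bigr)}{2c(3L.D-cD^2)}.
\end{equation}
If $L-D$ is nef then $3L.D-D^2\ge 2L.D>0$. Hence $\mu_1(\O_D,L)-\mu(X,L)$ has the same sign as
\begin{equation}\label{eq:Phi}
\Phi(L,D)=3(2L.D-K_X.D-D^2)\,L^2+2(3L.D-D^2)\,K_X.L.
\end{equation}
This proves the criterion that we use from now on.

\begin{lem}\label{lem:criterion}
A divisor $D$ destabilises $(X,L)$ if and only if, after multiplying $L$ by a suitable positive rational number, $L-D$ is nef and $\Phi(L,D)<0$.
\end{lem}

\section{Exceptional divisors}\label{sec:exceptional}

We first enlarge the exceptional divisor until it meets each of its components non-positively. The step of adding one component at a time is the one in Laufer's computation of the fundamental cycle \cite{Lau}.

\begin{proof}[Proof of Theorem \ref{thm:exceptional}]
Let $D_i$ be the components of $D$, and consider the effective divisors $\Delta=\sum n_iD_i$ with $K_X.\Delta+\Delta^2>0$. The divisor $D$ is one of them, and by negative definiteness there are finitely many. Choose a maximal one. Since
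\[
p_a(\Delta+D_i)=p_a(\Delta)+p_a(D_i)+\Delta.D_i-1
\]
and $p_a(D_i)\ge0$, maximality forces $\Delta.D_i\le 0$ for every $i$.

The polarisation is now chosen as in \cite{PR}. Take an ample divisor $H$, and let $Q=\sum q_iD_i$ be the $\mathbb Q$-divisor for which $N=H+Q$ is orthogonal to every $D_i$. If $Q=Q_+-Q_-$ is the decomposition into positive and negative parts, then $-Q_-^2\le Q.Q_-=-H.Q_-\le0$, so $Q_-=0$. As $Q.D_i<0$, every $q_i$ is positive. Thus $N$ is nef and $N^2=N.H>0$.

For a large integer $t$ the class $tN-\Delta=tH+(tQ-\Delta)$ is nef. Indeed it has degree $-\Delta.D_i\ge0$ on $D_i$, and positive degree on every other curve because $tQ-\Delta$ is effective. Also
\[
\Phi(tN,\Delta)=-3(K_X.\Delta+\Delta^2)N^2\,t^2-2\Delta^2(K_X.N)\,t
\]
is negative for large $t$. Fix such a $t$. For small rational $\eta>0$ the class $L=tN+\eta H$ is ample, $L-\Delta$ is nef and $\Phi(L,\Delta)<0$. So $\Delta$ destabilises $(X,L)$.
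\end{proof}

\section{Adjoint divisors}\label{sec:adjoint}

We need the following consequence of Mori's cone theorem and his list of extremal rays on surfaces (\cite{Mori}; see \cite[Thms.~1.24 and 1.28]{KM}).
\begin{quote}
\emph{If $B$ is an ample real class on a surface $S$ and $K_S+B$ is not nef, then $K_S+B$ is negative on a $-1$ curve, on a fibre of a $\PP^1$-bundle structure on $S$, or on a line in $S=\PP^2$.}
\end{quote}
It leads to a standard construction of adjunction theory.

\begin{prop}\label{prop:adjoint}
Let $B$ be an ample real class on $X$. There is a blowdown $\pi\colon X\to X'$ whose exceptional classes satisfy $B.E_i<1$, and for which one of the following holds.
\begin{enumerate}
\item $K_X+B=N+\sum(1-B.E_i)E_i$ with $N$ nef.
\item $X'$ is a $\PP^1$-bundle over a curve, and the pullback $C$ of a fibre has $B.C<2$.
\item $X'=\PP^2$, and the pullback $C$ of a line has $B.C<3$.
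\end{enumerate}
\end{prop}

\begin{proof}
Contract $-1$ curves of $B$-degree less than $1$, pushing $B$ forward each time, until none is left. Then $B.E_i<1$ by the projection formula, and $B'=\pi_*B$ is ample by the Nakai--Moishezon criterion. If $K_{X'}+B'$ is nef, let $N$ be its pullback and use \eqref{eq:blowdown}. Otherwise Mori's theorem gives the second or third case, because $K_{X'}+B'$ is non-negative on all $-1$ curves.
\end{proof}

In the last two cases $C$ is nef. Moreover, let $Y\to X'$ be any blowdown, $G$ one of its exceptional classes and $P$ a nef class on $Y$. Writing $C$ also for the pullback to $Y$, we have
\begin{equation}\label{eq:through}
0\le P.G\le P.C.
\end{equation}
To see this, choose the fibre or line through the image of $G$. Its total transform passes through the point whose blowup creates $G$, so $C-G$ is effective.

\section{Reduction to divisors}\label{sec:reduction}

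We resolve the ideal of a destabilising subscheme and show that its zero-dimensional part can only increase $\Phi$. The comparison of slopes on a resolution is due to Ross and Thomas \cite[Sec.~8]{RT07} and is also used in \cite{PR}. We include the argument.

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Let $Z$ satisfy \eqref{eq:normalised}. Its ideal is $\O(-D)\cdot\mathcal J$, where $D$ is effective or zero and $\mathcal J$ has finite colength. Choose a sequence of point blowups $q\colon\bar X\to X$ which makes $\mathcal J$ invertible, and call its exceptional classes $G_j$. Then $q$ factors through a morphism $p\colon\bar X\to\hat X$, and
\[
\bar D:=p^*E=q^*D+\sum m_jG_j
\]
with $m_j\in\mathbb Z$. The class $\bar A=q^*L-\bar D$ is nef. Hence $m_j=\bar A.G_j\ge0$, and $L-D=q_*\bar A$ is nef.

Let $0<x<1$ be rational and let $\mathcal P$ be the ample line bundle $\O(k(\nu^*L-xE))$. The Leray spectral sequence gives
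\[
\chi(p^*\mathcal P)=\chi(\mathcal P)+\chi\bigl(\mathcal P\otimes(p_*\O_{\bar X}/\O_{\hat X})\bigr)-\chi\bigl(\mathcal P\otimes R^1p_*\O_{\bar X}\bigr).
\]
The support of $p_*\O_{\bar X}/\O_{\hat X}$ has dimension at most one and that of $R^1p_*\O_{\bar X}$ is finite. So $\chi(p^*\mathcal P)-\chi(\mathcal P)=\alpha k+O(1)$ with $\alpha\ge0$, and Riemann--Roch on $\bar X$ yields
\[
\tilde a_0(x)=x\,q^*L.\bar D-\tfrac12x^2\bar D^2,\qquad
\tilde a_1(x)\ge-\tfrac12x\,K_{\bar X}.\bar D.
\]
Thus $\mu_1(\O_Z,L)$ is at least the expression \eqref{eq:slope} for $(\bar X,q^*L,\bar D)$ at $c=1$. From \eqref{eq:normalised} and \eqref{eq:blowdown} we obtain
\begin{gather*}
0>\Phi(q^*L,\bar D)=\Phi(L,D)+R,\quad\text{where}\\
R=3L^2\sum(m_j+m_j^2)+2(K_X.L)\sum m_j^2.
\end{gather*}
It remains to show $R\ge0$, for then $\Phi(L,D)<0$, so $D$ is non-zero and destabilises.

We may assume that some $m_j$ is positive, and we let $n$ be the largest. Since $m_j+m_j^2\ge2m_j\ge2m_j^2/n$,
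\[
R\ge2\Bigl(\sum m_j^2\Bigr)\,(K_X+B).L\qquad\text{for }B=3L/n.
\]
Apply Proposition \ref{prop:adjoint} to $B$. In its second and third cases $L.C<n$. But then, choosing $j$ with $m_j=n$, we get from \eqref{eq:through} the contradiction
\[
n=\bar A.G_j\le\bar A.q^*C=(L-D).C\le L.C<n.
\]
So the first case holds, and $(K_X+B).L\ge0$.
\end{proof}

\section{Divisors of non-negative self-intersection}\label{sec:main}

By Lemma \ref{lem:criterion}, Theorem \ref{thm:main} follows from the next inequality.

\begin{thm}\label{thm:inequality}
Let $D$ be a non-zero effective integral divisor with $D^2\ge0$, and let $L$ be an ample real class such that $A=L-D$ is nef. Then $\Phi(L,D)\ge0$.
\end{thm}

The terms of \eqref{eq:Phi} which involve $K_X$ add up to $K_X.M$, where
\[
M=2u\,L-3(L^2)\,D,\qquad u=3L.D-D^2>0.
\]
The proof rests on two properties of this class.

\begin{lem}\label{lem:M}
We have $M.N\ge0$ for every nef class $N$, and
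\begin{equation}\label{eq:key}
\Phi(L,D)=(K_X+2L).M+L^2D^2.
\end{equation}
\end{lem}

\begin{proof}
Expanding, and using $u-3L.D=-D^2$ in the second line,
\begin{align*}
M.L&=L^2(2u-3L.D)=L^2\,\bigl(D.(3L-2D)\bigr),\\
M^2&=L^2\bigl(4u(u-3L.D)+9L^2D^2\bigr)=L^2D^2(9L^2-4u)=L^2D^2\,(3L-2D)^2.
\end{align*}
The class $3L-2D=L+2A$ is ample, so $M.L>0$ and $M^2\ge0$. The first claim now follows from the Hodge index theorem. For the second,
\[
\Phi(L,D)-K_X.M=L^2(6L.D-3D^2)=2M.L+L^2D^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
Apply Proposition \ref{prop:adjoint} to $B=2L$. The numbers $\ell_i=L.E_i$ satisfy $0<\ell_i<\frac12$. In the second and third cases put $s=L.C$, and note that $0\le D.C\le s$ because $C$ and $A$ are nef.

\medskip
\noindent\emph{Case 1:} ($K_X+2L=N+\sum(1-2\ell_i)E_i$ with $N$ nef)

The integer $D.E_i=\ell_i-A.E_i$ is less than $\frac12$, so $D.E_i\le0$. Hence $M.E_i=2u\ell_i-3L^2(D.E_i)>0$. Since also $M.N\ge0$, equation \eqref{eq:key} gives $\Phi(L,D)\ge L^2D^2\ge0$.

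\medskip
\noindent\emph{Case 2:} ($X'$ is a $\PP^1$-bundle and $s<1$)

Here the integer $D.C$ must vanish, so $D=bC$ with $b>0$ by the Hodge index theorem. As $K_X.D+D^2=-2b$ is an even integer, $b\ge1$. Thus $L^2=A^2+2bs\ge2s$. Writing $L'=\pi_*L$, we find from \eqref{eq:Phi} and \eqref{eq:blowdown} that
\[
\frac{\Phi(L,D)}{6b}=(s+1)L^2+sK_X.L
=sL^2+\bigl(L'^2+sK_{X'}.L'\bigr)+\sum\ell_i(s-\ell_i).
\]
The first term on the right is at least $2s^2$, and the sum is non-negative by \eqref{eq:through}. The class $2L'+sK_{X'}$ is orthogonal to the fibre, and $X'$ has Picard number two, so this class is a multiple of the fibre and has square zero. Since $K_{X'}^2\le8$ on a $\PP^1$-bundle, the middle term equals $-\frac14s^2K_{X'}^2\ge-2s^2$. Therefore $\Phi(L,D)\ge0$.

\medskip
\noindent\emph{Case 3:} ($X'=\PP^2$ and $s<\frac32$)

As $C^2=1$, the Hodge index theorem gives $D.C>0$. So $D.C=1\le s$, and \eqref{eq:through} gives $0\le A.E_i\le A.C=s-1<\frac12$. The integers $D.E_i=\ell_i-A.E_i$ therefore vanish, and $D=C$. Now
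\[
L^2=s^2-\sum\ell_i^2,\qquad K_X.L=-3s+\sum\ell_i,\qquad A^2=(s-1)^2-\sum\ell_i^2,
\]
and substituting in \eqref{eq:Phi},
\[
\Phi(L,D)=6(s+1)L^2+2(3s-1)K_X.L=6sA^2+2\sum\ell_i(3s-1-3\ell_i).
\]
This is non-negative because $s\ge1$ and $0<\ell_i<\frac12$.
\end{proof}

\begin{rmk}
If $X$ has non-negative Kodaira dimension then only Case 1 occurs. Equality is attained in both of the other cases: take $X=\PP^1\times\PP^1$ with $D$ of class $(1,0)$ and $L$ of class $(1,s)$, or $X=\PP^2$ with $L=D$ a line.
\end{rmk}

\begin{rmk}
For nef $D$, the proof in \cite{PR} gives the strict inequality $\mu_c(\O_D,L)>\mu(X,L)$ when $0<c<\varepsilon(D,L)$. This too holds whenever $D^2\ge0$. If $D^2>0$, apply the proof above to $L/c$. Case 2 is then excluded, and the other two give $\Phi>0$ since $A$ is ample. If $D^2=0$, then by \eqref{eq:slope} the function $c\bigl(\mu_c(\O_D,L)-\mu(X,L)\bigr)$ is affine in $c$. It equals $1$ at $c=0$ and is non-negative at $c=\varepsilon(D,L)$, so it is positive in between.
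\end{rmk}

\end{document}
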